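\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{{\bf 1}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\ie}{{\rm i}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Lie}{{\bf L}}
\newcommand{\m}{{\bf m}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Ig}{{\mathfrak I}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ag}{{\mathfrak a}}
\newcommand{\bg}{{\mathfrak b}}
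\newcommand{\kg}{{\mathfrak k}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\Jt}{\widetilde{J}}

\begin{document}

\title[A short proof of the Iwasawa decomposition]
{A short proof of the Iwasawa decomposition for classical Banach-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belti\c t\u a's theorem on Iwasawa decompositions of the classical Banach-Lie groups associated with norm ideals having nontrivial Boyd indices, such as $\Sg_p(\Hc)$ for $1<p<\infty$. The global decomposition follows from the local one because unitary conjugations preserve the norm. One argument covers all ten types of groups, and it uses neither operator factorization theorems nor finite-dimensional structure theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{Be09}. That theorem concerns the ten types of classical groups of operators in $\1+\Ig$, where $\Ig$ is a separable norm ideal with nontrivial Boyd indices. It says that a suitable self-adjoint element $X_0$ of the Lie algebra determines a splitting $\g=\kg\dotplus\ag\dotplus\n$ and a diffeomorphism $K\times A\times N\to G$, that $A$ and $N$ are simply connected with $AN=NA$, and that the decomposition lifts to covering groups. It confirms, for $1<p<\infty$, a conjecture of de la Harpe \cite{Ha72} on groups associated with Schatten ideals. The finite-dimensional model is described in \cite{Iw49} and \cite{Kn96}. For recent uses of such decompositions in Banach Poisson geometry, see \cite{Tu18} and \cite{GT25}.

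The proof in \cite{Be09} obtains the splitting of $\Ig$ from Arazy's theorem on triangular projections \cite{Ar78} and local spectral theory. The group $\GL_\Ig$ is then decomposed by means of the theory of factorization along nests (\cite{GK70}, \cite{Er72}), which is also the route to that factorization in the survey \cite{Be11}. The nine other types are treated one at a time, by approximation with finite-dimensional reductive groups and their Iwasawa decompositions. We know of no other proof of the whole theorem.

Our proof rests on two observations. First, the operator $\sgn(\ad X_0)$ commutes with the symmetries that define the classical algebras, so it splits all of them at once. Second, the inverse function theorem shows that $KAN$ contains a small ball $U$ around $\1$. As the norm is unitarily invariant, $UK=KU$, and therefore
\[
U\cdot KAN=K\cdot U\cdot AN\subseteq KAN .
\]
Since $U$ generates the identity component of the group, this inclusion replaces both the factorization theory and the approximation argument.

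The second observation is a form of the familiar principle that an open orbit of a group of isometries is closed. Compactness of $K$ plays a similar role in the theory of matched pairs and dressing transformations (\cite{Ma90}, \cite{LW90}); the point here is that invariance of the norm is enough. The formulation by regular elements, and the use of triangular projections for the local decomposition, are taken from \cite{Be09}.

The only estimate we need is the boundedness of triangular truncation on $\Ig$, due to Macaev for Schatten ideals (see \cite{GK70}) and to Arazy \cite{Ar78} in general. We prove it in Appendix~\ref{app}, following M.~Riesz's argument for conjugate functions \cite{Ri28} and Boyd's interpolation argument \cite{Bo69}. Thus only textbook facts are taken for granted.

The main result is Theorem~\ref{main}. It is somewhat more general than the results of \cite{Be09}: the group may be disconnected, $X_0$ may be any regular element, the indefinite forms may have any signature, and the norming function need not be mononormalizing. Numbered references to \cite{Be09} are to its preprint version of January 2007.

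\section{From local to global decompositions of Banach-Lie groups}

We write $\Lie(G)$ for the Lie algebra of a Banach-Lie group $G$, and $G_0$ for its identity component.

\begin{proposition}\label{abstract}
Let $K$, $A$, and $N$ be Banach-Lie subgroups of a Banach-Lie group $G$. Assume that:
\begin{itemize}
\item[{\rm(i)}] $\Lie(G)=\Lie(K)\dotplus\Lie(A)\dotplus\Lie(N)$;
\item[{\rm(ii)}] $A$ normalizes $N$, and $K\cap AN=A\cap N=\{\1\}$;
\item[{\rm(iii)}] $\1\in G$ has arbitrarily small neighborhoods invariant under conjugation by $K$;
\item[{\rm(iv)}] $G=KG_0$.
\end{itemize}
Then $\m\colon K\times A\times N\to G$, $(k,a,n)\mapsto kan$, is a diffeomorphism.
\end{proposition}

\begin{proof}
By (ii), $AN$ is a group and $\m$ is injective. By (i) and the inverse function theorem, $\m$ is a local diffeomorphism at $(\1,\1,\1)$. The identity
\[
\m(k_0k,\;aa_0,\;a_0^{-1}na_0n_0)=k_0\,\m(k,a,n)\,a_0n_0
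\]
carries this property to any other point $(k_0,a_0,n_0)$.

In particular, $KAN$ is a neighborhood of $\1$. By (iii) it contains a neighborhood $U$ of $\1$ with $UK=KU$. Then
\[
U\cdot KAN=K\cdot U\cdot AN\subseteq K\cdot KAN\cdot AN=KAN.
\]
By induction, $KAN$ contains $\bigcup_{l\ge1}U^l$, which contains $G_0$. Hence $KAN\supseteq KG_0=G$.
\end{proof}

\section{The classical groups and their regular elements}

Let $\Hc$ be a separable infinite-dimensional complex Hilbert space. Fix a symmetric norming function $\Phi$ with nontrivial Boyd indices; these terms are recalled in Appendix~\ref{app}. Let $\Ig=\Sg_\Phi^{(0)}$ be the closure of the finite-rank operators in the norm $\|x\|_\Phi=\Phi(s_1(x),s_2(x),\dots)$, where $s_n(x)$ are the singular numbers. This is a Banach algebra and an ideal of compact operators, and its norm dominates the operator norm \cite[Ch.~III]{GK69}. We denote by $\GL_\Ig$ the group of invertible operators in $\1+\Ig$.

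\begin{definition}\label{classical}
Let $W$ be a unitary or antiunitary operator on $\Hc$. A \emph{symmetry} is a pair of maps $\sigma\colon\Ig\to\Ig$ and $\widehat\sigma\colon\GL_\Ig\to\GL_\Ig$ of one of the following kinds:
\begin{itemize}
\item[(1)] $\sigma(x)=WxW^{-1}$ and $\widehat\sigma(g)=WgW^{-1}$;
\item[(2)] $\sigma(x)=-Wx^*W^{-1}$ and $\widehat\sigma(g)=W(g^*)^{-1}W^{-1}$.
\end{itemize}
Here $\sigma$ is an isometric automorphism of the real Lie algebra $\Ig$, $\widehat\sigma$ is a group automorphism, both commute with taking adjoints, and $\widehat\sigma(\exp x)=\exp\sigma(x)$.

From now on we fix a set of symmetries, and let $\g\subseteq\Ig$ and $G\subseteq\GL_\Ig$ be their sets of common fixed points. We put
\[
\kg=\{x\in\g\mid x^*=-x\},\quad \pg=\{x\in\g\mid x^*=x\},\quad K=\{k\in G\mid k^*=k^{-1}\}.
\]
Both $\g$ and $G$ are stable under taking adjoints, and $\g=\kg\dotplus\pg$.
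\end{definition}

\begin{example}\label{table}
Let $J$ and $\Jt$ be antiunitary operators with $J^2=\1$ and $\Jt^2=-\1$, and let $V=\pm\1$ on the summands of an orthogonal decomposition $\Hc=\Hc_+\oplus\Hc_-$. The classical groups of \cite{Ha72} and \cite[Definitions 3.1 and 3.2]{Be09} arise from the following choices of $W$. Operators in the same row are assumed to commute.
\[
\begin{array}{l|l|c|c}
\text{type}&G&\text{kind (1)}&\text{kind (2)}\\ \hline
\text{A}&\GL_\Ig(\Hc)&&\\
\text{AI}&\GL_\Ig(\Hc;{\mathbb R})&J&\\
\text{AII}&\GL_\Ig(\Hc;{\mathbb H})&\Jt&\\
\text{AIII}&{\rm U}_\Ig(\Hc_+,\Hc_-)&&V\\
\text{B}&{\rm O}_\Ig(\Hc)&&J\\
\text{BI}&{\rm O}_\Ig(\Hc_+,\Hc_-)&&J,\ V\\
\text{BII}&{\rm O}^*_\Ig(\Hc)&\Jt&J\\
\text{C}&{\rm Sp}_\Ig(\Hc)&&\Jt\\
\text{CI}&{\rm Sp}_\Ig(\Hc;{\mathbb R})&J&\Jt\\
\text{CII}&{\rm Sp}_\Ig(\Hc_+,\Hc_-)&&\Jt,\ V
\end{array}
\]
\end{example}

Since $(\1+x)^{-1}=\1-x(\1+x)^{-1}$, spectra in the Banach algebra ${\mathbb C}\1+\Ig$ coincide with operator spectra. Let $\Omega$ be the open set of elements of $\1+\Ig$ whose spectrum avoids $(-\infty,0]$. By the holomorphic functional calculus, the principal logarithm is a diffeomorphism from $\Omega$ onto the open set of elements of $\Ig$ with spectrum in the strip $|{\rm Im}\,z|<\pi$, and its inverse is $\exp$.

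\begin{lemma}\label{log}
An element $g\in\Omega$ belongs to $G$ if and only if $\log g\in\g$. Moreover, $G$ is a Banach-Lie group with Lie algebra $\g$, $K$ is a Banach-Lie subgroup with Lie algebra $\kg$, and $G=K\exp\pg$.
\end{lemma}

\begin{proof}
Each $\sigma$ preserves the set $\log\Omega$, on which $\exp$ is injective. So for $x\in\log\Omega$, the equality $\widehat\sigma(\exp x)=\exp x$ is equivalent to $\sigma(x)=x$. This proves the first assertion, and shows that $\log$ is a chart for $G$ around $\1$. The same applies to $K$, which is defined by the additional symmetry $x\mapsto-x^*$. Finally, if $g\in G$ then $g^*g\in G\cap\Omega$. Hence $y=\frac12\log(g^*g)\in\pg$ and $g\exp(-y)\in K$.
\end{proof}

\subsection*{Regular elements}

We call $X_0\in\pg$ \emph{regular} if the space $\{x\in\pg\mid[X_0,x]=0\}$ is abelian. The usual finite-dimensional argument shows that such elements exist.

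\begin{proposition}\label{exist}
Every maximal abelian subspace $\bg$ of $\pg$ contains a regular element $X_0$ whose centralizer in $\pg$ is $\bg$.
\end{proposition}

\begin{proof}
The space $\bg$ is closed and consists of commuting compact self-adjoint operators. So there are an orthonormal basis $\{\xi_i\}_{i\ge1}$ of $\Hc$ and continuous linear functionals $\lambda_i$ on $\bg$ with $x\xi_i=\lambda_i(x)\xi_i$ for $x\in\bg$. Baire's theorem gives $X_0\in\bg$ such that $\lambda_i(X_0)\ne\lambda_j(X_0)$ whenever $\lambda_i\ne\lambda_j$. Each element of $\bg$ is then scalar on each eigenspace of $X_0$. Hence anything that commutes with $X_0$ commutes with $\bg$, and maximality gives the claim.
\end{proof}

\begin{example}\label{explicit}
If all eigenvalues of $X_0\in\pg$ are simple, then $X_0$ is regular, because its centralizer consists of diagonal operators.

In types AII, BII, and CII, put $W=\Jt$, $\Jt$, and $V\Jt$, respectively. Then $W$ is antiunitary, commutes with $\pg$, and satisfies $W^2=-\1$, so that $W\xi\perp\xi$ for all $\xi\in\Hc$. Suppose that all eigenspaces of $X_0\in\pg$ are two-dimensional, and let $x\in\pg$ commute with $X_0$. In each of these eigenspaces $x$ has an eigenvector $\xi$, and $W\xi$ is a second one with the same eigenvalue. Thus $x$ is scalar on each eigenspace, and $X_0$ is again regular.

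These two cases contain the elements $X_0$ used in Theorems 4.5--4.8, 5.1--5.3, and 6.1--6.3 of \cite{Be09}. (In Theorems 4.8 and 5.3 there, the eigenvalues must be understood to be nonzero. Otherwise the centralizer of $X_0$ contains ${\mathfrak u}(1,1)$ or ${\mathfrak o}^*(4)$, and $X_0$ is not regular.)
\end{example}

\section{Iwasawa decompositions for groups of types A, B, and C}

\subsection*{The local decomposition}

Fix $X_0\in\pg$ and an orthonormal basis $\{\xi_i\}_{i\ge1}$ of $\Hc$ with $X_0\xi_i=\alpha_i\xi_i$. We identify an operator $x$ with its matrix $x_{ij}=(x\xi_j\mid\xi_i)$, so that $\ad X_0$ multiplies $x_{ij}$ by $\alpha_i-\alpha_j$. The \emph{finite matrices}, that is, those with finitely many nonzero entries, are dense in $\Ig$. Indeed, they approximate every rank-one operator in $\|\cdot\|_\Phi$.

Let $\Ig_+$, $\Ig_0$, and $\Ig_-$ consist of the $x\in\Ig$ such that $x_{ij}=0$ unless $\alpha_i-\alpha_j$ is positive, zero, or negative, respectively. These subspaces are closed, $\Ig_-=(\Ig_+)^*$, and $\Ig_0$ is the centralizer of $X_0$ in $\Ig$. Matrix multiplication shows that $\Ig_+$ is an ideal of the algebra $\Ig_0+\Ig_+$.

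By Theorem~\ref{trunc} and density, the formula
\[
(\Sc x)_{ij}=\sgn(\alpha_i-\alpha_j)\,x_{ij}\qquad(\text{with }\sgn\,0=0)
\]
defines a bounded operator $\Sc$ on $\Ig$. Consequently
\begin{equation}\label{split}
\Ig=\Ig_-\dotplus\Ig_0\dotplus\Ig_+,
\end{equation}
with the bounded projections $\Tc_\pm=\frac12(\Sc^2\pm\Sc)$ and $\Tc_0={\rm id}-\Sc^2$. In particular, finite matrices are dense in each summand. We define
\begin{align*}
\ag&=\pg\cap\Ig_0,& A&=\{a\in G\mid a\ge0,\ aX_0=X_0a\},\\
\n&=\g\cap\Ig_+,& N&=G\cap(\1+\Ig_+).
\end{align*}

\begin{lemma}\label{local}
We have $\g=\kg\dotplus\ag\dotplus\n$.
\end{lemma}

\begin{proof}
Each symmetry $\sigma$ defining $\g$ fixes $X_0$, so it preserves the eigenspaces $\Ker(\ad X_0-\nu)\subseteq\Ig$ for $\nu\in{\mathbb R}$. These span a dense subspace, and $\Sc$ acts on them by the real scalars $\sgn\,\nu$. Hence $\Sc$ commutes with $\sigma$, and $\Sc\g\subseteq\g$. If $x\in\pg$, then $\Sc x$ is skew-adjoint and $\Tc_0x$ is self-adjoint, so
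\[
x=-\Sc x+\Tc_0x+2\Tc_+x\in\kg+\ag+\n.
\]
As $\g=\kg+\pg$, the three spaces span $\g$. If $y\in\ag$, $z\in\n$, and $y+z\in\kg$, then $z^*+2y+z=0$. By \eqref{split} we get $y=z=0$, so the sum is direct.
\end{proof}

\subsection*{The global decomposition}

\begin{lemma}\label{AN}
The set $N$ is a group, $A\cup N\subseteq\Omega$, $\log A=\ag$, and $\log N=\n$.
\end{lemma}

\begin{proof}
Any $x\in\Ig_+$ is a limit of finite matrices in $\Ig_+$, which are nilpotent. A nonzero point in the spectrum of the compact operator $x$ would be isolated, and its Riesz projection would be a limit of zero projections. So $x$ has spectrum $\{0\}$. Therefore the power series for $(\1+x)^{-1}-\1$, $\exp x-\1$, and $\log(\1+x)$ converge in the Banach algebra $\Ig_+$. Thus $\1+\Ig_+$ is a group contained in $\Omega$, and $\log(\1+\Ig_+)=\Ig_+$.

Likewise, the positive elements of $\GL_\Ig$ commuting with $X_0$ lie in $\Omega$, and their logarithms are exactly the self-adjoint elements of $\Ig_0$. Now apply Lemma~\ref{log}.
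\end{proof}

\begin{theorem}\label{main}
Let $\Ig=\Sg_\Phi^{(0)}$, where $\Phi$ has nontrivial Boyd indices. Let $G$ be a group as in Definition~\ref{classical}, for instance any of the ten classical groups, and let $X_0\in\pg$ be regular. Then:
\begin{itemize}
\item[{\rm(a)}] $K$, $A$, and $N$ are Banach-Lie subgroups of $G$ with Lie algebras $\kg$, $\ag$, and $\n$, and $\g=\kg\dotplus\ag\dotplus\n$.
\item[{\rm(b)}] The maps $\exp\colon\ag\to A$ and $\exp\colon\n\to N$ are diffeomorphisms, so $A$ and $N$ are simply connected. Moreover, $AN=NA$.
\item[{\rm(c)}] The multiplication maps $K\times A\times N\to G$ and $K_0\times A\times N\to G_0$ are diffeomorphisms.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{AN}, the chart $\log$ maps the closed sets $A$ and $N$ onto the closed subspaces $\ag$ and $\n$. Since $\ag$ is abelian, $A=\exp\ag$ is a group. It lies in $\1+\Ig_0$, so it normalizes $N$. Together with Lemmas \ref{log} and~\ref{local}, this proves (a) and (b).

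For (c) we check the hypotheses of Proposition~\ref{abstract}. Condition (i) is (a). Condition (iii) holds with the balls $\{g\in G\mid\|g-\1\|_\Phi<\varepsilon\}$, and (iv) follows from $G=K\exp\pg$. As for (ii), we have $A\cap N=\{\1\}$ by \eqref{split}. If $b=an$ with $a\in A$ and $n\in N$, then
\[
b^*\in a+\Ig_-\quad\text{and}\quad b^{-1}\in a^{-1}+\Ig_+ .
\]
If $b$ is unitary, comparing the components of $b^*-\1=b^{-1}-\1$ in \eqref{split} gives $b^*=a=a^{-1}$. Since $a\ge0$, it follows that $b=\1$.

Thus the first map in (c) is a diffeomorphism. The second is its restriction to the connected component of $(\1,\1,\1)$.
\end{proof}

\subsection*{Comparison with the original formulation}

The algebra $\n$ and the groups $A$ and $N$ defined above agree with the matrix descriptions in \cite[Proposition 4.3 and Theorem 4.5]{Be09}. That paper also describes $\n$ without matrices, as the set of $x\in\g$ that satisfy a growth condition and are annihilated by an invariant mean. The next statement, which was not needed for Theorem~\ref{main}, recovers this description. Write $\delta=\ad X_0$.

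\begin{proposition}\label{intrinsic}
An element $x\in\g$ lies in $\Ig_0+\Ig_+$ if and only if
\begin{equation}\label{growth}
\limsup_{t\to+\infty}\tfrac1t\log\|\exp(-t\delta)x\|_\Phi\le0 .
\end{equation}
For every translation invariant mean on ${\mathbb R}$, the mean of the function $t\mapsto\exp(-\ie t\delta)x$, with values in the complexification of $\g$, is $\Tc_0x$. Hence $x\in\n$ if and only if \eqref{growth} holds and this mean is zero.
\end{proposition}

\begin{proof}
The entries of $\exp(-t\delta)x$ are $e^{-t(\alpha_i-\alpha_j)}x_{ij}$, so \eqref{growth} forces $x\in\Ig_0+\Ig_+$. Conversely, let $y\in\Ig_0+\Ig_+$ be a finite matrix. The holomorphic function $z\mapsto\exp(-z\delta)y\in\Ig$ is bounded for ${\rm Re}\,z\ge0$. On the imaginary axis its norm is $\|y\|_\Phi$, since $\exp(-z\delta)$ is then a unitary conjugation. The Phragm\'en--Lindel\"of principle gives $\|\exp(-t\delta)y\|_\Phi\le\|y\|_\Phi$ for $t\ge0$. By density this holds for all $y\in\Ig_0+\Ig_+$.

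The real and imaginary parts of the function to be averaged are $\cos(t\delta)x$ and $-\sin(t\delta)x$. The operators $\cos(t\delta)$ and $\sin(t\delta)$ are contractions on $\Ig$. On finite matrices their means are $\Tc_0$ and $0$, because $e^{\ie t\nu}$ has mean zero for real $\nu\ne0$. By density the same is true on $\Ig$.
\end{proof}

Read literally, Definitions 2.2 and 2.6 of \cite{Be09} have the opposite sign in \eqref{growth}. This amounts to replacing $X_0$ by the regular element $-X_0$, so both conventions are covered.

\begin{remark}
In types A, AII, and C the theorem is stated in \cite{Be09} for the whole group, regarded as connected. To see that indeed $K=K_0$, and hence $G=G_0$, let $k\in K$. The space $E=\Ker(k+\1)$ is finite-dimensional. In type A, put $y=\ie\pi$ on $E$. In the other two types, $K$ consists of the unitaries in $\1+\Ig$ commuting with $\Jt$, so $E$ has an orthonormal basis of the form $\{\eta_l,\Jt\eta_l\}_l$. Put $y\eta_l=\ie\pi\eta_l$ and $y\Jt\eta_l=-\ie\pi\Jt\eta_l$. In all cases let $y=0$ on $E^\perp$. Then $y\in\kg$ and $k\exp y\in K\cap\Omega\subseteq\exp\kg$, whence $k\in K_0$.
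\end{remark}

\section{Lifting the decomposition to covering groups}

\begin{corollary}\label{cover}
In the setting of Theorem~\ref{main}, let $e\colon\widehat G\to G_0$ be a covering homomorphism of connected Banach-Lie groups. Put $\widehat K=e^{-1}(K_0)$, and let $\widehat A$ and $\widehat N$ be the identity components of $e^{-1}(A)$ and $e^{-1}(N)$. Then $\widehat K$, $\widehat A$, and $\widehat N$ are connected Banach-Lie subgroups of $\widehat G$, and the multiplication map $\widehat K\times\widehat A\times\widehat N\to\widehat G$ is a diffeomorphism.
\end{corollary}

\begin{proof}
The three groups are Banach-Lie subgroups because $e$ is a local isomorphism. The group $AN$ is diffeomorphic to $\ag\times\n$, so its inclusion in $G_0$ lifts to a smooth homomorphism $s\colon AN\to\widehat G$. We have $s(A)=\widehat A$ and $s(N)=\widehat N$. For $g\in\widehat G$, write $e(g)=kan$ as in Theorem~\ref{main}. Then
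\[
g\mapsto\bigl(g\,s(an)^{-1},\,s(a),\,s(n)\bigr)
\]
is a smooth inverse of the multiplication map. In particular, $\widehat K$ is a continuous image of $\widehat G$, hence connected.
\end{proof}

This is \cite[Corollary 7.2]{Be09}, with a necessary correction. The full preimages of $A$ and $N$ used there both contain $\Ker e$, so they have to be replaced by their identity components.

\appendix
\section{Triangular truncation in norm ideals}\label{app}

A \emph{symmetric norming function} is a norm $\Phi$ on the finitely supported real sequences which is invariant under permutations and sign changes, and satisfies $\Phi(1,0,0,\dots)=1$. Such a norm is monotone in the absolute values of the entries. For an integer $m\ge2$, define the dilations
\[
(D_ms)_n=s_{\lceil n/m\rceil},\qquad (D_{1/m}s)_n=\frac1m\sum_{(n-1)m<i\le nm}s_i .
\]
Their operator norms with respect to $\Phi$ satisfy $\|D_m\|\le m$ and $\|D_{1/m}\|\le1$. The \emph{Boyd indices} of $\Phi$ are
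\[
p_\Phi=\sup_{m\ge2}\frac{\log m}{\log\|D_m\|},\qquad
q_\Phi=\inf_{m\ge2}\frac{\log m}{\log(1/\|D_{1/m}\|)}
\]
(see \cite{Ar78} or \cite{Be11}). They are \emph{nontrivial} if $p_\Phi>1$ and $q_\Phi<\infty$, that is, if $\|D_{m'}\|<m'$ and $\|D_{1/m''}\|<1$ for some $m'$ and $m''$. Since dilations compose multiplicatively, $m=m'm''$ then satisfies
\begin{equation}\label{boyd}
\|D_m\|<m\quad\text{and}\quad\|D_{1/m}\|<1.
\end{equation}
For the $\ell^p$ norm both indices equal $p$.

Below, $\alpha_1,\dots,\alpha_d$ are arbitrary real numbers, and $\Sc$ acts on complex $d\times d$ matrices by $(\Sc x)_{ij}=\sgn(\alpha_i-\alpha_j)x_{ij}$. We write $\|\cdot\|_r$ for the Schatten norms.

\begin{lemma}\label{riesz}
Let $q\in\{2,6,10,\dots\}$, $1/p+1/q=1$, and $c=2/(2^{1/q}-1)$. Then $\|\Sc x\|_r\le c\|x\|_r$ for $r\in\{p,q\}$ and every matrix $x$.
\end{lemma}

\begin{proof}
Suppose first that $x=x^*$, and put $y=\Sc x$. Then $y^*=-y$, so $\Tr y^q=-\|y\|_q^q$. When the indices are ordered by the size of $\alpha_i$, the matrix $x+y$ is block triangular with Hermitian diagonal blocks. Its eigenvalues are therefore real, and $\Tr(x+y)^q\ge0$. Expanding the power and applying H\"older's inequality to each word other than $y^q$, we obtain
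\[
\|y\|_q^q\le\Tr\bigl((x+y)^q-y^q\bigr)\le(\|x\|_q+\|y\|_q)^q-\|y\|_q^q .
\]
Hence $(2^{1/q}-1)\|y\|_q\le\|x\|_q$. Splitting a general $x$ into its real and imaginary parts settles the case $r=q$. The case $r=p$ follows by duality, since $\Tr((\Sc x)z)=-\Tr(x\,\Sc z)$.
\end{proof}

\begin{theorem}[Arazy]\label{trunc}
If $\Phi$ has nontrivial Boyd indices, then there is a constant $C$, depending only on $\Phi$, such that $\|\Sc x\|_\Phi\le C\|x\|_\Phi$ for every matrix $x$.
\end{theorem}

\begin{proof}
Take $m$ as in \eqref{boyd}, and take $p$, $q$, $c$ as in Lemma~\ref{riesz} with $q$ so large that
\[
\theta:=\max\{m^{-1/p}\|D_m\|,\ m^{1/q}\|D_{1/m}\|\}<1 .
\]
Put $r_j=p$ for $j<0$ and $r_j=q$ for $j\ge0$. Let $s=(s_1,s_2,\dots)$ be the decreasing sequence of singular numbers of $x$, completed by zeros.

Fix $n\ge1$. Write $x=\sum_{j\in{\mathbb Z}}x_j$, where $x_j$ collects the terms of the singular value decomposition whose index $i$ satisfies $nm^j\le i<nm^{j+1}$. Then
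\[
\|x_j\|_{r_j}\le(nm^{j+1})^{1/r_j}s_{\lceil nm^j\rceil}.
\]
The Ky Fan norm $\|z\|_{(n)}=s_1(z)+\dots+s_n(z)$ satisfies $ns_n(z)\le\|z\|_{(n)}\le n^{1-1/r}\|z\|_r$ for $r\ge1$. So Lemma~\ref{riesz} gives
\[
s_n(\Sc x)\le\frac1n\sum_j\|\Sc x_j\|_{(n)}
\le c\sum_j n^{-1/r_j}\|x_j\|_{r_j}
\le cm\sum_j m^{j/r_j}s_{\lceil nm^j\rceil}.
\]
The number $s_{\lceil nm^j\rceil}$ equals $(D_m^{|j|}s)_n$ if $j<0$, and is at most $(D_{1/m}^{\,j}s)_n$ if $j\ge0$. Applying $\Phi$ to these inequalities for $n=1,\dots,d$, we conclude that
\[
\|\Sc x\|_\Phi\le cm\sum_{j\in{\mathbb Z}}\theta^{|j|}\,\Phi(s)
=cm\,\frac{1+\theta}{1-\theta}\,\|x\|_\Phi .\qedhere
\]
\end{proof}

\end{document}
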